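\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[RWPI under finite variance alone]{Robust Wasserstein Profile Inference\\ under Finite Variance Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Robust Wasserstein Profile (RWP) function is the least cost of transporting the empirical measure to a distribution that satisfies a given estimating equation. Its known limit theorems require particular costs and regularity of the estimating function. We prove a Gaussian approximation for the RWP function that holds for every transport cost and every measurable estimating function with finite variance. The error bound is non-asymptotic and depends neither on the cost nor on the dimension of the data. With $k$ moments it is of order $n^{1/k-1/2}\log^2n$, and the exponent is optimal for every $k\in(2,\infty]$. A simulated critical value attains its nominal level with the same accuracy. For Wasserstein costs we deduce explicit limit laws, which can be strictly smaller than the upper bound of Blanchet, Kang and Murthy. The proof combines Stein's method with a bound on the total effect of deleting single observations from a transport plan.
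\end{abstract}

\maketitle

\section{Introduction}

Robust Wasserstein Profile Inference (RWPI) was introduced by Blanchet, Kang and Murthy \cite{BKM} as an optimal transport counterpart of Empirical Likelihood. It provides tests, confidence regions, and a rule for the radius of the uncertainty set in Distributionally Robust Optimization (DRO). Let $W_1,\dots,W_n$ be independent copies of $W\in\R^m$, with empirical measure $\Pr_n$. Suppose that $\E[h(W,\theta_\ast)]=\mathbf 0$ for a function $h$ with values in $\R^r$. All three uses rest on the distribution, at $\theta=\theta_\ast$, of the RWP function
\[
R_n(\theta)=\inf\big\{\mathcal D_c(\Pr,\Pr_n):\ \E_\Pr[h(W,\theta)]=\mathbf 0\big\},
\]
where $\mathcal D_c$ is the optimal transport cost associated with a cost function $c$.

Empirical Likelihood can be calibrated as soon as $h(W,\theta_\ast)$ has finite variance \cite{Owen}. The existing theory for $R_n$ asks for much more, since transport moves mass away from the data and so involves the behavior of $h$ on the whole space. The purpose of this paper is to show that finite variance is enough for RWPI too. We write $h=h(\cdot,\theta_\ast)$ and $R_n=R_n(\theta_\ast)$, and we let $H\sim\mathcal N(\mathbf 0,\Cov[h(W)])$ be independent of the sample.

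\subsection{The known limit theorem and an example outside its scope}\label{Sec-Known}
Take $c(u,w)=\|u-w\|^\rho$, let $\|\cdot\|_\ast$ be the dual norm, and put $\rho'=\rho/(\rho-1)$. Assumptions A1)--A4) of \cite{BKM} require such a cost with an $\ell_q$ norm, finite variance, a continuously differentiable $h$, and $\Pr(\zeta^TDh(W)\ne0)>0$ for all $\zeta\neq0$. Under them, \cite[Theorem 3]{BKM} states that $n^{\rho/2}R_n$ is asymptotically stochastically dominated by
\begin{equation}\label{Rbar}
\bar R(\rho)=\max_{\zeta\in\R^r}\big\{\rho\,\zeta^TH-(\rho-1)\E\|\zeta^TDh(W)\|_\ast^{\rho'}\big\}
\end{equation}
if $\rho>1$, and by $\bar R(1)=\max\{\zeta^TH:\|\zeta^TDh(W)\|_\ast\le1\text{ a.s.}\}$ if $\rho=1$. Weak convergence is proved in \cite[Propositions 4 and 5]{BKM} under further hypotheses. For $\rho=1$, $W$ must have an almost everywhere positive density. For $\rho>1$, one needs the growth condition A5), namely $\|Dh(w)\|=O(\|w\|^{\rho-1})$ at infinity and $\E\|W\|^\rho<\infty$, and a local Lipschitz condition A6) on $Dh$.

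\begin{example}[Support vector machines]\label{Ex-SVM}
Let $W=(X,Y)$, where $Y\in\{-1,1\}$ and $X$ has a density and a finite second moment. Let the cost of moving $(x,y)$ to $(x',y')$ be $\|x-x'\|_q$ if $y=y'$, and $+\infty$ otherwise. By \cite[Theorem 2]{BKM}, DRO with the hinge loss and radius $\delta$ is the support vector machine with regularization parameter $\delta$. A minimizer $\beta_\ast$ of the population risk solves the estimating equation with
\[
h(x,y;\beta)=-yx\,\ind(y\beta^Tx<1),
\]
and RWPI prescribes a quantile of $R_n(\beta_\ast)$ as the value of $\delta$. This $h$ is discontinuous, so the results just quoted do not approximate that quantile.
\end{example}

\subsection{An overview of the contributions}
We do not expand the transport problem. Instead we consider the cost of shifting the empirical mean of $h$ by an arbitrary vector,
\begin{equation}\label{In}
I_n(x)=\inf\big\{\mathcal D_c(\Pr,\Pr_n):\ \E_\Pr[h(W)]=\E_{\Pr_n}[h(W)]+x\big\},\qquad x\in\R^r.
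\end{equation}
Then $R_n=I_n(-\E_{\Pr_n}[h(W)])$. The function $I_n$ and its argument come from the same sample. Our main result says that the argument may nevertheless be replaced by an independent Gaussian vector.

\smallskip
\textbf{A)} For every cost and every $h$ with finite variance, the Kolmogorov distance between the laws of $R_n$ and $I_n(H/\sqrt n)$ tends to zero (Theorem \ref{Thm-Main}). The bound holds for each $n$, is polynomial in $r$, and involves neither $c$ nor $m$.

\smallskip
\textbf{B)} Under each moment condition of order $k\in(2,\infty]$, the rate in $n$ is optimal up to a factor $\log^2n$ (Proposition \ref{Prop-Sharp}).

\smallskip
\textbf{C)} For the costs $\|u-w\|^\rho$ we obtain explicit limits (Theorem \ref{Thm-Limits}). For $\rho=1$, neither smoothness nor a density is needed. For $\rho>1$, Assumption A6) is dropped and $h$ may grow at any rate. The growth of $h$ then confines $\zeta$ in \eqref{Rbar} to a cone. We also show that under A1)--A4) alone, $n^{\rho/2}R_n$ may have no weak limit.

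\smallskip
\textbf{D)} In the generality of \textbf{A)}, a critical value simulated from the data has the nominal level up to the same error (Theorem \ref{Thm-Calib}). This covers Example \ref{Ex-SVM}.

\subsection{On related literature in Wasserstein projections and DRO}
Blanchet, Murthy and Si \cite{BMS} derive the limit of the RWPI confidence region for squared norm costs and smooth losses. The most precise distributional results that we know are those of Lin, Blanchet, Glynn and Nguyen \cite{LBGN}. They take a squared Mahalanobis cost and a $C^3$ function $h$ with Lipschitz control of its derivatives, and they assume a density, a Cram\'er condition and moments of order eight. They obtain a calibration error of order $n^{-1}$ up to logarithms, as well as Bartlett-type corrections. In that setting their rate is better than ours. Proposition \ref{Prop-Sharp} shows that our approximation cannot have such a rate in general. They also point out that fast growth of $h$ can make the projection degenerate.

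Si, Murthy, Blanchet and Nguyen \cite{SMBN} treat a class of discontinuous functions $h$ arising in fairness testing, under a density condition near the discontinuity. They find a scaling different from that of \cite{BKM}. Theorems \ref{Thm-Main} and \ref{Thm-Calib} involve no scaling, so the user need not know which regime applies. Infinite families of constraints, which we do not consider, are studied in \cite{SBGS}. Gao \cite{Gao} gives finite-sample choices of the radius through concentration inequalities. The quantities in Theorem \ref{Thm-Limits} have counterparts in the study of worst-case expectations: see \cite{GK} for the role of the growth rate, and \cite{BDOW,GCK} for first-order expansions in terms of gradients and slopes.

\subsection{Connections to the normal approximation literature}
The event $\{R_n<\delta\}$ says that a normalized sum lies in a convex set. For deterministic convex sets, Berry--Esseen bounds are given in \cite{Gotze,Bentkus,Raic,Ling}. Our set depends on the summands and need not concentrate around a deterministic one. We use Stein's method along the Ornstein--Uhlenbeck interpolation, as in G\"otze \cite{Gotze}. We close the estimate by a recursive inequality for bounded summands, in the spirit of Rinott and Rotar \cite{RR}. Leave-one-out comparisons for nonlinear statistics appear in \cite{CS,SZ}, where the statistic is a sum plus a small remainder. Here the small remainder is replaced by Lemma \ref{Lem-Deletion}, a vector analogue of the self-bounding property of \cite{BLM}.

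\subsection{Organization of the paper}
Section \ref{Sec-Defs} gives the definitions and the deletion property. Section \ref{Sec-RWP} presents contributions \textbf{A)}--\textbf{C)}, and Section \ref{Sec-Calib} presents \textbf{D)}. The proofs are collected in Appendix \ref{Sec-Proofs}, after the references.

\section{Optimal Transport Costs and the Deletion Property}\label{Sec-Defs}

\subsection{Definitions}
We write $|\cdot|$ for the Euclidean norm and $C$ for absolute constants, whose values may change from line to line. The cost $\mathcal D_c(\Pr,\mathbb Q)$ is the infimum of $\int c\,d\pi$ over all couplings $\pi$ of $\Pr$ and $\mathbb Q$. In \eqref{In}, $h$ is required to be $\Pr$-integrable, and $\inf\emptyset=\infty$. The following assumption is in force throughout.

\smallskip
\textbf{B1)} The functions $c:\R^m\times\R^m\to[0,\infty]$ and $h:\R^m\to\R^r$ are Borel measurable, $c(w,w)=0$ for all $w$, $\E[h(W)]=\mathbf 0$, and $\E|h(W)|^2<\infty$.
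\smallskip

Let $d\le r$ be the rank of $\Sigma=\Cov[h(W)]$. If $d=0$, then $R_n=0$ and $H=0$, so we assume $d\ge1$. Write $h(W)=\Gamma\xi$ almost surely, where $\Gamma$ is an $r\times d$ matrix and $\xi\in\R^d$ is centered with identity covariance. Similarly, write $h(W_i)=\Gamma\xi_i$. For nonsingular $\Sigma$ one can take $\xi=\Sigma^{-1/2}h(W)$.

\subsection{Deleting one observation}
Disintegrating a coupling with $\Pr_n$ gives
\begin{equation}\label{In-kernel}
I_n(x)=\inf\Big\{\frac1n\sum_{j=1}^n\int c(u,W_j)\,Q_j(du):\ \frac1n\sum_{j=1}^n\int\big(h(u)-h(W_j)\big)Q_j(du)=x\Big\},
\end{equation}
where $Q_1,\dots,Q_n$ range over probability measures. Let $I_n^{(i)}$ be the same infimum subject to $Q_i=\delta_{W_i}$, so that the $i$th observation may not move.

\begin{lemma}\label{Lem-Deletion}
The functions $I_n\le I_n^{(i)}$ are convex, nonnegative and zero at the origin, and $I_n^{(i)}$ does not depend on $W_i$. If $I_n(x)<\delta\le\infty$, there are $\lambda_1,\dots,\lambda_n\in[0,1]$ such that
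\begin{equation}\label{Deletion}
\sum_{i=1}^n\lambda_i\le r\qquad\text{and}\qquad I_n^{(i)}\big((1-\lambda_i)x\big)<\delta\quad\text{for all }i.
\end{equation}
\end{lemma}

Thus freezing the $i$th observation loses at most a fraction $\lambda_i$ of an attainable shift, and these fractions add up to at most $r$. By contrast, the effects of the observations on the normalized sum add up to order $\sqrt n$. This difference is what allows $I_n$ to be decoupled from its argument.

\section{The Distribution of the RWP Function}\label{Sec-RWP}

\subsection{Gaussian approximation for an arbitrary cost}
The error is measured by the Lindeberg-type quantity
\begin{equation}\label{eps}
\varepsilon_n=\inf_{0<M\le1/2}\Big\{r^4M\log^2(1/M)+M^{-1}\E\big[|\xi|^2\,\ind(|\xi|>M\sqrt n)\big]\Big\}.
\end{equation}
For fixed $M$ the second term tends to zero. Hence B1) alone implies $\varepsilon_n\to0$. If the $L^k$ norm $\mu_k$ of $|\xi|$ is finite for some $k\in(2,\infty]$, then the choice $M=\mu_kn^{1/k-1/2}$ makes the second term at most $M$. Since $\mu_k\ge1$, this gives
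\begin{equation}\label{eps-rate}
\min(\varepsilon_n,1)\le C\,r^4\mu_k\,n^{1/k-1/2}\log^2n,\qquad n\ge2.
\end{equation}

\begin{theorem}\label{Thm-Main}
There is an absolute constant $C$ such that, under Assumption B1) and for every $n\geq1$,
\[
\sup_{\delta\ge0}\Big|\Pr(R_n\le\delta)-\Pr\big(I_n(H/\sqrt n)\le\delta\big)\Big|\le C\varepsilon_n.
\]
\end{theorem}

The cost, the function $h$, the law of $W$ and the dimensions may all vary with $n$. For instance, if $\mu_\infty=O(\sqrt r)$, the error is $O(r^{9/2}n^{-1/2}\log^2n)$ whatever the value of $m$.

With three moments, \eqref{eps-rate} gives the exponent $-1/6$ rather than the classical $-1/2$. This loss cannot be avoided, because one large observation can change the shape of $I_n$.

\begin{proposition}\label{Prop-Sharp}
For each $k\in(2,\infty]$ there are constants $c_k,C_k>0$ with the following property. For every $n\ge2$ there is a model satisfying B1), with $r=1$, $m\le2$, polynomial $h$ and $\mu_k\le C_k$, in which the supremum in Theorem \ref{Thm-Main} is at least $c_kn^{1/k-1/2}$.
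\end{proposition}

\subsection{Limit laws for Wasserstein costs}
Theorem \ref{Thm-Main} reduces limit theorems for $R_n$ to the behavior of $I_n(x/\sqrt n)$ at fixed $x$. We carry out this reduction under the following conditions.

\smallskip
\textbf{Assumptions:}

\textbf{B2)} $c(u,w)=\|u-w\|^\rho$ for some norm $\|\cdot\|$ on $\R^m$ and some $\rho\ge1$.

\textbf{B3)} Almost surely $h$ is differentiable at $W$, and $\Pr(\zeta^TDh(W)\ne0)>0$ for all $\zeta\ne0$.

\textbf{B4)} $\E[G(W)^{\rho'}]<\infty$, where
\[
G(w)=\sup_{0<\|\Delta\|\le1+\|w\|}\frac{|h(w+\Delta)-h(w)|}{\|\Delta\|}.
\]

Define
\begin{align*}
A&=\big\{\zeta\in\R^r:\text{ almost surely, }\zeta^T(h(u)-h(W))\le\|u-W\|\text{ for all }u\big\},\\
\mathcal C_0&=\Big\{\zeta\in\R^r:\ \sup_u\frac{\zeta^Th(u)}{1+\|u\|^\rho}<\infty\Big\},\qquad\mathcal C=\cl\mathcal C_0.
\end{align*}
As in \cite{BKM}, $\Rightarrow$ denotes weak convergence, and $V_n\lesssim_DV$ means that $\limsup_n\E f(V_n)\le\E f(V)$ for all bounded, continuous, nondecreasing $f$.

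\begin{theorem}\label{Thm-Limits}
Suppose that B1) and B2) hold.
\begin{enumerate}
\item[(a)] Let $\rho=1$. If $\Sigma$ is nonsingular or B3) holds, then $A$ is compact and
\[
n^{1/2}R_n\Rightarrow\max_{\zeta\in A}\zeta^TH.
\]
\item[(b)] Let $\rho>1$. If B3) holds, then
\[
n^{\rho/2}R_n\lesssim_D\bar R_{\mathcal C}(\rho):=\sup_{\zeta\in\mathcal C}\big\{\rho\,\zeta^TH-(\rho-1)\E\|\zeta^TDh(W)\|_\ast^{\rho'}\big\}<\infty.
\]
If B4) holds as well, then $n^{\rho/2}R_n\Rightarrow\bar R_{\mathcal C}(\rho)$.
\end{enumerate}
\end{theorem}

This contains the three results quoted in Section \ref{Sec-Known}. For $h\in C^1$, every $\zeta\in A$ satisfies $\|\zeta^TDh(W)\|_\ast\le1$ almost surely, and the converse holds when $W$ has full support. For $\rho>1$ we have $\bar R_{\mathcal C}(\rho)\le\bar R(\rho)$. Under A5), $G(w)=O(1+\|w\|^{\rho-1})$ and $|h(u)|=O(1+\|u\|^\rho)$, so B4) holds and $\mathcal C=\R^r$. Assumption B4) also holds for every polynomial $h$ if $W$ has all moments, and for every locally Lipschitz $h$ if $W$ is bounded.

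\begin{example}[The bound $\bar R(\rho)$ can be strict]
Let $N$ be standard normal. Take $W\sim\mathcal N(0,1)$, $h(w)=w^4-3$ and $c(u,w)=|u-w|^2$. Then $\mathcal C=(-\infty,0]$, $\Sigma=96$ and $\E[h'(W)^2]=240$. Hence $nR_n\Rightarrow\frac25\min(N,0)^2$, whereas $\bar R(2)$ has the law of $\frac25N^2$. A test of nominal size $\alpha$ based on $\bar R(2)$ has asymptotic size $\alpha/2$.

For $\rho=1$, let $W$ be uniform on $[-1,1]$. Let $h\in C^1$ be odd, with $1\le h'\le2$, $h'=1$ on $[-1,1]$ and $h'=2$ outside $[-2,2]$. Then $A=[-\frac12,\frac12]$, and the limit is $|H|/2=\bar R(1)/2$.
\end{example}

The next result explains why Theorem \ref{Thm-Main} is stated with an approximating law that depends on $n$. It also shows that B4) cannot simply be omitted.

\begin{proposition}\label{Prop-NoLimit}
There is a model with $m=r=1$, $c(u,w)=|u-w|^2$ and $h\in C^\infty$ that satisfies B1)--B3), and in which $nR_n$ does not converge in distribution.
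\end{proposition}

\section{Using the Gaussian Approximation for Calibration}\label{Sec-Calib}

Let $N_1,\dots,N_n$ be independent standard normal variables, independent of the sample. Given $\alpha\in(0,1)$, proceed as follows.
\begin{itemize}
\item[1)] Form the multiplier average $\hat x=n^{-1}\sum_iN_ih(W_i)$ and compute $I_n(\hat x)$. This is the program that defines $R_n$, with a different right-hand side.
\item[2)] Let $\hat\delta_n(\alpha)$ be the smallest $\delta\in[0,\infty]$ with $\Pr(I_n(\hat x)\le\delta\mid W_1,\dots,W_n)\ge1-\alpha$.
\end{itemize}
The threshold $\hat\delta_n(\alpha)$ is random, so its validity does not follow from the statement of Theorem \ref{Thm-Main}.

\begin{theorem}\label{Thm-Calib}
There is an absolute constant $C$ such that, under Assumption B1) and for all $n\ge1$ and $\alpha\in(0,1)$,
\[
\Pr\big(R_n<\hat\delta_n(\alpha)\big)-C\varepsilon_n\ \le\ 1-\alpha\ \le\ \Pr\big(R_n\le\hat\delta_n(\alpha)\big)+C\varepsilon_n.
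\]
\end{theorem}

Up to $C\varepsilon_n$, these are the two inequalities that define a $(1-\alpha)$-quantile. The strict and weak inequalities must be distinguished, since $R_n$ can have atoms, for instance at $0$ and $\infty$.

Write $\hat\delta_n(\alpha;\theta)$ for the threshold computed from $h(\cdot,\theta)$. The region
\[
\{\theta:R_n(\theta)\le\hat\delta_n(\alpha;\theta)\}
\]
depends only on the data and contains $\theta_\ast$ with probability at least $1-\alpha-C\varepsilon_n$. If a single DRO radius is wanted, the supremum of $\hat\delta_n(\alpha;\theta)$ over any set known to contain $\theta_\ast$ is at least $R_n(\theta_\ast)$ with at least that probability. Both statements apply to Example \ref{Ex-SVM}.

\section{Conclusions}
The RWP function can be approximated and calibrated under finite variance alone, for any transport cost. Regularity of $h$ and $c$ matters only if one wants a limit law in closed form or a faster rate. We do not know whether the factor $\log^2n$ in \eqref{eps-rate} can be removed, and we have not tried to optimize the power of $r$. Substituting an estimator of $\theta_\ast$ into $\hat\delta_n(\alpha;\theta)$ would require continuity assumptions in $\theta$, and is not treated here.

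\appendix
\section{Proofs}\label{Sec-Proofs}

Section \ref{App-Deletion} proves Lemma \ref{Lem-Deletion}. Sections \ref{App-Stein} and \ref{App-Sets} establish a normal approximation for sets that depend on the sample. Theorems \ref{Thm-Main} and \ref{Thm-Calib} follow from it in Section \ref{App-Main}. The last two sections treat the limit laws and the counterexamples.

Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $Z\sim\gamma$ be independent of the sample. We use three facts about $\gamma$. First, for every convex $K\subset\R^d$ and $t>0$,
\begin{equation}\label{Ball}
\gamma\{x:\dist(x,\partial K)\le t\}\le Cd^{1/4}t;
\end{equation}
see \cite{Ball,Bentkus}. Second, Jensen's inequality gives $\E e^{|Z|^2/(4d)}\le\sqrt2$, so
\begin{equation}\label{Tail}
\Pr(|Z|\ge t)\le\sqrt2\,e^{-t^2/(4d)}.
\end{equation}
Third, let $\|\cdot\|_F$ be the Frobenius norm and $\mathrm{Id}$ the identity matrix. Pinsker's inequality and the bound $v-1-\log v\le(v-1)^2$ for $|v-1|\le\frac12$ give
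\begin{equation}\label{TV}
d_{TV}\big(\mathcal N(\mu,V),\gamma\big)\le\tfrac12\big(|\mu|+\|V-\mathrm{Id}\|_F\big)\qquad\text{if }\|V-\mathrm{Id}\|_F\le\tfrac12.
\end{equation}

Probability spaces are completed. The mean of an integrable random vector lies in the convex hull of its range, so each $Q_j$ in \eqref{In-kernel} can be taken to have at most $r+2$ atoms. Thus $I_n$ and $I_n^{(i)}$ are lower semianalytic functions of $x$ and the sample \cite[Chapter 7]{BS}. The quantities below are built from Borel or semianalytic functions by partial optimization, integration and countable operations, and they are universally measurable.

\subsection{Proof of the deletion property}\label{App-Deletion}

\begin{proof}[Proof of Lemma \ref{Lem-Deletion}]
The first assertions follow from \eqref{In-kernel}, because the objective and the constraint are linear in $(Q_j)$ and $c(w,w)=0$.

Take $(Q_j)$ feasible for $x$ with cost less than $\delta$, and put $g_j=n^{-1}\int(h-h(W_j))\,dQ_j$. The polyhedron $\{t\in[0,\infty)^n:\sum_jt_jg_j=x\}$ contains $\mathbf 1=(1,\dots,1)$ and contains no line. Hence
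\[
\mathbf 1=v^0+\sum_{k\ge1}\pi_kv^k,
\]
where $v^0\ge0$ is a recession direction, the $v^k$ are the vertices, and the $\pi_k$ are convex weights. There are $r$ equality constraints, so each vertex has at most $r$ nonzero coordinates. Define
\[
\lambda_i=\sum_{k\ge1:\ v_i^k>0}\pi_k,\qquad t^i=\sum_{k\ge1:\ v_i^k=0}\pi_kv^k.
\]
Then $\sum_i\lambda_i\le r$, $0\le t^i\le\mathbf 1$, $t_i^i=0$ and $\sum_jt_j^ig_j=(1-\lambda_i)x$. The measures $t_j^iQ_j+(1-t_j^i)\delta_{W_j}$ are therefore feasible for $I_n^{(i)}((1-\lambda_i)x)$. Their cost is at most that of $(Q_j)$.
\end{proof}

\subsection{Stein's method for a random Lipschitz function}\label{App-Stein}
In this subsection the $W_i$ are independent but need not be identically distributed.

\begin{lemma}\label{Lem-Stein}
There is an absolute constant $C_0\ge8$ such that the following holds. Let $X_i\in\R^d$ be a centered function of $W_i$, with $|X_i|\le M\le\frac12$ and $\sum_i\Cov[X_i]=\mathrm{Id}$. Put $S'=\sum_iX_i$ and $\ell=\log(1/M)$. Let $F,F_1,\dots,F_n:\R^d\to\R$ be $1$-Lipschitz functions determined by the sample. Suppose that $F_i$ does not depend on $W_i$, and that $\sum_i|F-F_i|\le\kappa$ everywhere for a constant $\kappa$. If
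\[
s\ge C_0M\big(\kappa\sqrt{d\ell}+d^{3/2}\ell\big),
\]
then
\[
\big|\Pr(F(S')\le0)-\Pr(F(Z)\le0)\big|\le3\,\E\Big[\frac{s}{s+|F(Z)|}\Big]+s.
\]
The same bound holds with $<0$ in place of $\le0$.
\end{lemma}

\begin{proof}
We may assume $s\le1$. Put $T=3\sqrt{d\ell}\ge2$. Since $C_0\ge8$, we have $s\ge M$, $s\ge M\kappa$ and $MT\le\frac12$. No other property of $C_0$ is used until Step 4. Define
\[
Y_t=S'\cos t+Z\sin t,\qquad\Phi=\frac1{s+|F|},\qquad\Phi_i=\frac1{s+|F_i|},\qquad\Lambda=\sup_{0\le t\le\pi/2}\E\Phi(Y_t).
\]
Note that $\Lambda\le1/s$. Let $\omega(z)=\max(1,|z|^2/T^2)$. By \eqref{Tail} and the Cauchy--Schwarz inequality, $\E[\omega(Z)-1]\le M$. Therefore
\begin{equation}\label{Weight}
\E[\omega(Z)\Phi(Y_t)]\le\Lambda+M/s\le\Lambda+1.
\end{equation}

Call $\chi:\R\to[0,1]$ admissible if $|\chi(u)-\chi(v)|\le2|u-v|/(s+|u|)$ for all $u,v$. The functions
\[
\chi_0(u)=\frac s{s+|u|},\qquad\chi_+(u)=1-\min(1,u^+/s),\qquad\chi_-(u)=\min(1,u^-/s)
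\]
are admissible. For $\chi_0$ this is immediate. For $\chi_\pm$, the increment is at most $|u-v|/\max(s,|u|)$. Fix an admissible $\chi$ and put $f=\chi\circ F$ and $f_i=\chi\circ F_i$. Then
\begin{equation}\label{Adm}
\begin{gathered}
|f(x)-f(x')|\le2|x-x'|\Phi(x),\qquad|f_i(x)-f_i(x')|\le2|x-x'|\Phi_i(x),\\
\textstyle\sum_i|f-f_i|\le2\kappa\Phi.
\end{gathered}
\end{equation}

Let $t_0=\arcsin(MT)$. For $t\in[t_0,\pi/2]$, write $a=\cos t$ and $\sigma=\sin t$, and let $g(y)=\int f(y+\sigma z)\gamma(dz)$. Define $g_i$ from $f_i$ in the same way. Put $\Sigma_i=\Cov[X_i]$ and $v_i=\tr\Sigma_i$, so that $v_i\le M^2$ and $\sum_iv_i=d$. The identity $\partial_\sigma g=\sigma\tr\nabla^2g$ gives
\begin{equation}\label{Deriv}
\frac d{dt}\E f(Y_t)=\sigma\sum_i\E[\mathcal T_ig],\qquad\mathcal T_ig:=a\tr\big(\Sigma_i\nabla^2g(aS')\big)-X_i^T\nabla g(aS').
\end{equation}
We split $\mathcal T_ig=\mathcal T_i(g-g_i)+\mathcal T_ig_i$.

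\smallskip
\emph{Step 1: replacing $g$ by $g_i$.} Differentiating the Gaussian kernel gives
\[
\sigma\mathcal T_i(g-g_i)=\int(f-f_i)(aS'+\sigma z)\Big(\frac a\sigma\big(z^T\Sigma_iz-v_i\big)-X_i^Tz\Big)\gamma(dz).
\]
Since $\sigma\ge MT$, the last factor is at most
\[
M^2\max(|z|^2,1)/\sigma+M|z|\le2MT\omega(z)
\]
in absolute value. By \eqref{Adm} and \eqref{Weight},
\begin{equation}\label{Step1}
\sigma\sum_i\E|\mathcal T_i(g-g_i)|\le4MT\kappa(\Lambda+1).
\end{equation}

\smallskip
\emph{Step 2: Taylor expansion of $g_i$.} Let $y_i=a(S'-X_i)$. Let $D_i$ be the supremum of the norm of the trilinear form $\nabla^3g_i(y)$ over $|y-y_i|\le M$. The triple $(g_i,y_i,D_i)$ is independent of $X_i$. In particular,
\[
a\tr\big(\Sigma_i\nabla^2g_i(y_i)\big)-X_i^T\nabla g_i(y_i)-aX_i^T\nabla^2g_i(y_i)X_i
\]
has mean zero. Taylor's formula at $y_i$ then gives $|\E\mathcal T_ig_i|\le\frac32Mv_i\E D_i$.

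For unit vectors $e_1,e_2,e_3$ and any $z'\in\R^d$,
\[
\nabla^3g_i(y)[e_1,e_2,e_3]=\sigma^{-3}\int\big(f_i(y+\sigma z)-f_i(y_i+\sigma z')\big)P(z)\,\gamma(dz),
\]
where the Hermite polynomial $P$ satisfies $\int P\,d\gamma=0$ and $\int P^2d\gamma\le6$. Suppose $|z'|\le2\sqrt d$. Using \eqref{Adm}, $M\le\sigma$ and the Cauchy--Schwarz inequality, we obtain
\[
D_i\le C\sqrt d\,\sigma^{-2}\Phi_i(y_i+\sigma z')\le C\sqrt d\,\sigma^{-2}(1+M/s)\,\Phi_i(aS'+\sigma z').
\]
The ball $\{|z'|\le2\sqrt d\}$ has $\gamma$-measure at least $\frac34$. Averaging over it gives $\E D_i\le C\sqrt d\,\sigma^{-2}\E\Phi_i(Y_t)$. Moreover $\Phi_i\le(1+|F-F_i|/s)\Phi$, so $\sum_iv_i\Phi_i\le(d+M^2\kappa/s)\Phi\le2d\Phi$. Hence
\begin{equation}\label{Step2}
\sigma\sum_i|\E\mathcal T_ig_i|\le CMd^{3/2}\Lambda/\sigma.
\end{equation}

\smallskip
\emph{Step 3: small $t$.} For $t\le t_0$ we have $|Y_t-Y_{t_0}|\le(MT)^2|S'|+MT|Z|$. Also $\E|S'|\le\sqrt d$ and $|Z|\le T\omega(Z)$. By \eqref{Adm} and \eqref{Weight},
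\[
|\E f(Y_t)-\E f(Y_{t_0})|\le2(MT)^2\sqrt d/s+2MT^2(\Lambda+1)\le CMd\ell(\Lambda+1).
\]

\smallskip
\emph{Step 4: closing the estimate.} We have $\int_{t_0}^{\pi/2}dt/\sin t\le\log(2/(MT))\le\ell$. Integrating \eqref{Deriv} and using \eqref{Step1}, \eqref{Step2} and Step 3, we find
\begin{equation}\label{Step4}
\sup_{0\le t\le\pi/2}|\E f(Y_t)-\E f(Z)|\le C_1M\big(\kappa\sqrt{d\ell}+d^{3/2}\ell\big)(\Lambda+1)\le\frac s2(\Lambda+1).
\end{equation}
Here $C_1$ is absolute, and we have chosen $C_0=\max(8,2C_1)$.

Let $u_0=\E\chi_0(F(Z))$. For $\chi=\chi_0$ we have $f=s\Phi$, so \eqref{Step4} gives $s\Lambda\le u_0+\frac s2(\Lambda+1)$. Thus $s\Lambda\le2u_0+s$. The right side of \eqref{Step4} is therefore at most $u_0+s$, for every admissible $\chi$. Apply this at $t=0$ to $\chi_\pm$. The lemma follows, because
\[
\chi_-\le\ind_{(-\infty,0)}\le\ind_{(-\infty,0]}\le\chi_+\le\chi_-+2\chi_0.\qedhere
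\]
\end{proof}

\subsection{Normal approximation for random convex sets}\label{App-Sets}
We return to identically distributed observations and put $S=n^{-1/2}\sum_i\xi_i$. Fix $M\in(0,\frac12]$ and write
\[
\ell=\log(1/M),\quad b=M\sqrt n,\quad\tau=\E\big[|\xi|^2\ind(|\xi|>b)\big],\quad\bar\varepsilon=r^4M\ell^2+\tau/M.
\]
By \eqref{eps}, it suffices to prove Theorems \ref{Thm-Main} and \ref{Thm-Calib} with $\bar\varepsilon$ in place of $\varepsilon_n$. Here and in Section \ref{App-Main} we may assume that $\bar\varepsilon$ is below a small absolute constant, since otherwise the bounds are trivial. Then $\ell\ge1$, and $M$ and $\tau$ are at most $\bar\varepsilon$.

\begin{proposition}\label{Prop-Sets}
Let $L_t$ and $L_t^{(i)}$, for $t\in\R$ and $i\le n$, be convex subsets of $\R^d$ determined by the sample. Suppose that they contain $0$, that they are nondecreasing in $t$, and that $L_t^{(i)}$ does not depend on $W_i$. Suppose also that the following hold for every sample.
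\begin{enumerate}
\item[(i)] For each $t$ and $x\in L_t$, there are $\lambda_i\in[0,1]$ with $\sum_i\lambda_i\le r$ and $(1-\lambda_i)x\in L_t^{(i)}$.
\item[(ii)] For each $t$, there are $\eta_i\ge0$ with $\sum_i\eta_i\le r^2$ and $L_{t-\eta_i}^{(i)}\subset L_t$.
\item[(iii)] For each $t>0$, $\gamma(L_t\setminus L_{-t})\le2t$.
\end{enumerate}
Then $\Pr(S\in\inte L_0)$ and $\Pr(S\in\cl L_0)$ both lie within $C\bar\varepsilon$ of $\E\gamma(L_0)$.
\end{proposition}

\begin{proof}
Put $T_0=5\sqrt{r\ell}$. Let $K_t$ and $K_t^{(i)}$ be the intersections of the given sets with the ball $\{|x|\le T_0\}$. They also satisfy (i)--(iii).

\smallskip
\emph{Step 1: a Lipschitz function that describes $K_0$.} Let $\Pi$ be the $\ell_1$ ball of radius $\sqrt d$ in $\R^d$. It has $2d$ vertices, and it lies between the Euclidean balls of radii $1$ and $\sqrt d$. For convex $K$ define
\[
K[t]=K+t\Pi\quad(t\ge0),\qquad K[t]=\{x:x+|t|\Pi\subset K\}\quad(t<0).
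\]
This set increases with $K$, and $K[t]+u\Pi\subset K[t+u]$ for all $t\in\R$ and $u\ge0$. Put
\[
F(x)=\inf\{t:x\in K_t[t]\},\qquad F_i(x)=\inf\{t:x\in K_t^{(i)}[t]\}.
\]
These functions are finite, since the sets are uniformly bounded and contain $0$. They are $1$-Lipschitz by the inclusion just noted. Moreover,
\begin{equation}\label{Sandwich}
\{F<0\}\subset\inte K_0\subset\cl K_0\subset\{F\le0\}.
\end{equation}
For $t>0$, the set $\{|F|<t\}$ is contained in $K_t[t]\setminus K_{-t}[-t]$. Each point of the latter set lies in $K_t\setminus K_{-t}$, or within distance $t\sqrt d$ of $\partial K_t\cup\partial K_{-t}$. By (iii) and \eqref{Ball},
\begin{equation}\label{Anti}
\gamma\{|F|<t\}\le Cr^{3/4}t.
\end{equation}
In particular, $\gamma\{F<0\}=\gamma\{F\le0\}=\gamma(K_0)$.

\smallskip
\emph{Step 2: the effect of deletions on $F$.} Fix $x$ and let $t>F(x)$, so that $x\in K_t[t]$.

If $t\ge0$, then $x\in y+t\Pi$ for some $y\in K_t$. Apply (i) to $y$. Since $|y|\le T_0$, we get $x\in K_t^{(i)}[t+\lambda_iT_0]$.

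If $t<0$, apply (i) to each of the $2d$ vertices of $x+|t|\Pi$. Let $\lambda_i$ be the largest of the $2d$ numbers obtained for the index $i$, so that $\sum_i\lambda_i\le2r^2$. The set $K_t^{(i)}$ is convex and contains $0$, so it contains $(1-\lambda_i)(x+|t|\Pi)$. That is, $(1-\lambda_i)x\in K_t^{(i)}[(1-\lambda_i)t]$. Adding $\lambda_ix$ and using $|x|+|t|\le T_0$, we again get $x\in K_t^{(i)}[t+\lambda_iT_0]$.

In both cases $F_i(x)\le t+\lambda_iT_0$, so $\sum_i(F_i(x)-t)^+\le2r^2T_0$.

Now let $t<F(x)$. By (ii), $K_{t-\eta_i}^{(i)}[t-\eta_i]\subset K_t[t]$, and the latter set does not contain $x$. Hence $F_i(x)\ge t-\eta_i$, and $\sum_i(t-F_i(x))^+\le r^2$. Letting $t\to F(x)$ from each side gives
\begin{equation}\label{Kappa}
\sum_i|F-F_i|\le\kappa:=3r^2T_0.
\end{equation}

\smallskip
\emph{Step 3: conditioning on the large observations.} Let $\mathcal B=\{i:|\xi_i|>b\}$. Let $\mathcal G$ be the $\sigma$-field generated by $\mathcal B$ and $(W_i)_{i\in\mathcal B}$. Given $\mathcal G$, the observations are independent, and those indexed by $\mathcal B$ are constant. Put
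\[
p=\Pr(|\xi|>b),\quad\nu=\E[\xi\,\ind(|\xi|>b)],\quad\Theta=\E[\xi\xi^T\ind(|\xi|>b)],\quad n'=n-|\mathcal B|.
\]
From $d-\tau\le b^2$ we get $d/n\le2M^2$ and $p\le\tau/b^2\le\frac12$. The conditional mean and covariance of $S$ are
\[
\mu=\frac1{\sqrt n}\Big(\sum_{i\in\mathcal B}\xi_i-\frac{n'\nu}{1-p}\Big),\qquad V=\frac{n'}{n(1-p)}V_0,\quad\text{where }V_0=\mathrm{Id}-\Theta-\frac{\nu\nu^T}{1-p}.
\]
We have $\E|\mu|\le2\sqrt n\,\tau/b=2\tau/M$. Since $|\nu|^2\le p\tau$, we have $\|V_0-\mathrm{Id}\|_F\le2\tau$. Since $0\preceq V_0\preceq\mathrm{Id}$ and $n'$ is binomial, $\E\|V-V_0\|_F\le\sqrt{d/n}\le2M$. Thus
\[
\Delta:=|\mu|+\|V-\mathrm{Id}\|_F\quad\text{satisfies}\quad\E\Delta\le C\bar\varepsilon\quad\text{and}\quad\Pr(\Delta>\tfrac12)\le C\bar\varepsilon.
\]

On $\{\Delta\le\frac12\}$ put $X_i=n^{-1/2}V^{-1/2}(\xi_i-\E[\xi_i\mid\mathcal G])$ and $S'=\sum_iX_i$. Then $S=\mu+V^{1/2}S'$, $|X_i|\le3M$, and the conditional covariances of the $X_i$ sum to $\mathrm{Id}$. By Bernstein's inequality, each coordinate of $S'$ exceeds $3\sqrt\ell$ in absolute value with conditional probability at most
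\[
2\exp\big(-9\ell/(2+6M\sqrt\ell)\big)\le2M^2.
\]
If no coordinate does so, then $|S|<T_0$. Together with \eqref{Tail}, this gives
\begin{equation}\label{Outside}
\Pr(|S|\ge T_0)+\Pr(|Z|\ge T_0)\le C\bar\varepsilon.
\end{equation}

\smallskip
\emph{Step 4: applying Lemma \ref{Lem-Stein}.} Work conditionally on $\mathcal G$, on the event $\{\Delta\le\frac12\}$. Apply the lemma, with $3M$ in place of $M$, to the $1$-Lipschitz functions $\frac12F(\mu+V^{1/2}\cdot)$ and $\frac12F_i(\mu+V^{1/2}\cdot)$. By \eqref{Kappa} we may take $s=3C_0M(\kappa\sqrt{r\ell}+r^{3/2}\ell)$, which satisfies $M\le s\le Cr^3M\ell$. Then use \eqref{TV}, conditionally on the whole sample, to replace $\mu+V^{1/2}Z$ by $Z$. This gives
\[
\big|\Pr(F(S)\le0\mid\mathcal G)-\E[\gamma(K_0)\mid\mathcal G]\big|\le6\,\E\Big[\frac s{s+|F(Z)|}\,\Big|\,\mathcal G\Big]+s+C\Delta,
\]
and the same bound for the event $F(S)<0$. By \eqref{Anti}, for every sample,
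\[
\int\frac{s\,d\gamma}{s+|F|}=\int_0^\infty\frac{s\,\gamma\{|F|<t\}}{(s+t)^2}\,dt\le Cr^{3/4}s\log(1+1/s)+s\le Cr^4M\ell^2.
\]
Take expectations, and conclude by \eqref{Sandwich} and \eqref{Outside}.
\end{proof}

\subsection{Proofs of the approximation and calibration theorems}\label{App-Main}
For $x\in\R^d$ put $J(x)=I_n(-\Gamma x/\sqrt n)$ and $J^{(i)}(x)=I_n^{(i)}(-\Gamma x/\sqrt n)$. These functions have all the properties listed in Lemma \ref{Lem-Deletion}. Also $R_n=J(S)$ almost surely, and $I_n(H/\sqrt n)$ has the law of $J(Z)$.

\begin{proof}[Proof of Theorem \ref{Thm-Main}]
Fix $\delta\in(0,\infty]$. For all $t$, take $L_t=\{J<\delta\}$ and $L_t^{(i)}=\{J^{(i)}<\delta\}$. Condition (i) is \eqref{Deletion}, (ii) holds with $\eta_i=0$, and (iii) is trivial. Proposition \ref{Prop-Sets} gives
\[
|\Pr(J(S)<\delta)-\Pr(J(Z)<\delta)|\le C\bar\varepsilon.
\]
Taking limits from the right in $\delta$ proves the theorem.
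\end{proof}

For $\delta=\infty$ the set in this proof is $\dom J=\{J<\infty\}$. Comparing its interior with its closure, we also obtain
\begin{equation}\label{Boundary}
\Pr(S\in\partial\dom J)\le C\bar\varepsilon.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm-Calib}]
\emph{Step 1: a problem without ties.} For an integer $k\ge1$ let
\[
J_k(x)=\inf_y\{J(y)+k|x-y|\}+|x|/k,
\]
and define $J_k^{(i)}\ge J_k$ from $J^{(i)}$ in the same way. These functions are finite and convex, and they increase strictly from $0$ to $\infty$ along each ray from the origin. Their distributions under $\gamma$ are therefore continuous. They also inherit \eqref{Deletion}. Indeed, if $J(y)+k|x-y|+|x|/k<\delta$, apply \eqref{Deletion} to $y$ at the level $\delta-k|x-y|-|x|/k$, and use $(1-\lambda_i)y$ in the infimum defining $J_k^{(i)}((1-\lambda_i)x)$.

For $u\in(0,1)$ let $q(u)=\min\{\delta:\gamma\{J_k\le\delta\}\ge u\}$. Put $q(u)=0$ for $u\le0$ and $q(u)=\infty$ for $u\ge1$. Define $q^{(i)}\ge q$ from $J_k^{(i)}$ likewise. Fix $\beta\in(0,1)$ and set
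\[
L_t=\{J_k<q(\beta+t)\}\cup\{0\},\qquad L_t^{(i)}=\{J_k^{(i)}<q^{(i)}(\beta+t)\}\cup\{0\}.
\]
Condition (i) follows from \eqref{Deletion} and $q\le q^{(i)}$. Condition (iii) holds because $\gamma(L_t)=\min(1,(\beta+t)^+)$.

For (ii), put $u=\beta+t$. If $u\notin(0,1)$, take $\eta_i=0$. Otherwise take
\[
\eta_i=\gamma\{J_k<q(u)\}-\gamma\{J_k^{(i)}<q(u)\}.
\]
Then $q^{(i)}(u-\eta_i)\le q(u)$, so $L_{t-\eta_i}^{(i)}\subset L_t$. To bound $\sum_i\eta_i$, fix a direction. Let $\varrho\ge\varrho_i$ be the radii of $\{J_k<q(u)\}$ and $\{J_k^{(i)}<q(u)\}$ in that direction. Applying \eqref{Deletion} to points whose norms increase to $\varrho$ gives $\sum_i(1-\varrho_i/\varrho)\le r$. A change of variables shows that $\Pr(|Z|<\varrho_i)\ge(\varrho_i/\varrho)^d\Pr(|Z|<\varrho)$, with the radii held fixed. Hence
\[
\sum_i\Pr(\varrho_i\le|Z|<\varrho)\le d\sum_i(1-\varrho_i/\varrho)\le r^2.
\]
Averaging over the direction gives $\sum_i\eta_i\le r^2$.

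Put $U_k=\gamma\{z:J_k(z)\le J_k(S)\}$. Then $\{U_k<\beta\}=\{S\in L_0\}$, and Proposition \ref{Prop-Sets} yields
\begin{equation}\label{Unif}
|\Pr(U_k<\beta)-\beta|\le C\bar\varepsilon\qquad\text{for all }k\text{ and all }\beta\in(0,1).
\end{equation}

\smallskip
\emph{Step 2: letting $k\to\infty$.} We have $J_k(x)\to J(x)$ for $x\notin\partial\dom J$. In the interior of $\dom J$ this holds because $J$ has a subgradient at $x$. In the exterior it holds because $J_k(x)\ge k\dist(x,\dom J)$. The boundary is $\gamma$-null. Put
\[
U^-=\gamma\{z:J(z)<J(S)\},\qquad U^+=\gamma\{z:J(z)\le J(S)\}.
\]
If $S\notin\partial\dom J$, Fatou's lemma gives $U^-\le\liminf_kU_k\le\limsup_kU_k\le U^+$. By \eqref{Boundary}, \eqref{Unif} and Fatou's lemma again,
\begin{equation}\label{Upm}
\Pr(U^+<\beta)\le\beta+C\bar\varepsilon,\qquad\Pr(U^->\beta)\le1-\beta+C\bar\varepsilon.
\end{equation}
The first inequality extends trivially to $\beta\ge1$, and the second to $\beta\le0$.

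\smallskip
\emph{Step 3: the estimated covariance.} Let $\hat V=n^{-1}\sum_i\xi_i\xi_i^T$. Given the sample, $I_n(\hat x)$ has the law of $J$ under $\hat\gamma=\mathcal N(\mathbf 0,\hat V)$. Write $\hat V=\hat V_1+\hat V_2$, where $\hat V_1$ collects the terms with $|\xi_i|\le b$.

Each entry of $\hat V_1$ is a sum of independent terms bounded by $M^2$, with total variance at most $M^2$. By Bernstein's inequality, it deviates from its mean by more than $3M\sqrt\ell$ with probability at most $2M^2$. Also $\|\E\hat V_1-\mathrm{Id}\|_F\le\tau$, and $\Pr(\|\hat V_2\|_F>\bar\varepsilon)\le\tau/\bar\varepsilon\le M$. So $\|\hat V-\mathrm{Id}\|_F\le5\bar\varepsilon$ with probability at least $1-C\bar\varepsilon$. On this event, $d_{TV}(\hat\gamma,\gamma)<3\bar\varepsilon$ by \eqref{TV}.

On the same event, $R_n<\hat\delta_n(\alpha)$ implies $\hat\gamma\{J\le R_n\}<1-\alpha$, and hence $U^+<1-\alpha+3\bar\varepsilon$. Likewise, $R_n>\hat\delta_n(\alpha)$ implies $\hat\gamma\{J<R_n\}\ge1-\alpha$, and hence $U^->1-\alpha-3\bar\varepsilon$. The theorem follows from \eqref{Upm}.
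\end{proof}

\subsection{Proof of the limit laws}

\begin{proof}[Proof of Theorem \ref{Thm-Limits}]
Put $\mathcal I_n(x)=n^{\rho/2}I_n(x/\sqrt n)$. By \eqref{In-kernel}, its convex conjugate is $\Psi_n(\zeta)=n^{-1}\sum_i\psi_n(\zeta,W_i)$, where
\begin{equation}\label{psi}
\psi_n(\zeta,w)=\sup_\Delta\big\{\sqrt n\,\zeta^T\big(h(w+\Delta/\sqrt n)-h(w)\big)-\|\Delta\|^\rho\big\}.
\end{equation}
This is the dual form used in \cite{BKM}. The function $\Psi_n$ is convex and nonnegative, and $\Psi_n(0)=0$. Consequently, for $b>0$,
\begin{equation}\label{Local}
\inf_{|\zeta|=b}\Psi_n(\zeta)\ge b|x|\quad\text{implies}\quad\zeta^Tx-\Psi_n(\zeta)\le0\ \text{ for all }|\zeta|\ge b.
\end{equation}
Let $\Psi_n^\ast(x)=\sup_\zeta\{\zeta^Tx-\Psi_n(\zeta)\}$. Then $\Psi_n^\ast\le\mathcal I_n$, with equality in the interior of $\dom\Psi_n^\ast$ \cite[Theorems 7.4 and 12.2]{Rock}.

In each case we exhibit a finite function $\bar I$ such that $\bar I(H)$ is the claimed limit. For every fixed $x\in\R^r$, we prove
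\begin{equation}\label{UB}
\Psi_n^\ast(x)\le\bar I(x)+o_{\Pr}(1)
\end{equation}
and, where convergence is claimed,
\begin{equation}\label{LB}
\Psi_n^\ast(x)\ge\bar I(x)-o_{\Pr}(1).
\end{equation}
This suffices. Applying \eqref{UB} at the vertices of a simplex with $x$ in its interior shows that $\mathcal I_n(x)=\Psi_n^\ast(x)$ with probability tending to one. The bounds thus hold for $\mathcal I_n(x)$. By independence and dominated convergence they hold with $H$ in place of $x$. Theorem \ref{Thm-Main} then transfers the conclusions from $\mathcal I_n(H)$ to $n^{\rho/2}R_n$.

\smallskip
\emph{Part (a).} The set $A$ is closed and convex, and it contains $0$. If it were unbounded, it would contain a ray $\{t\zeta:t\ge0\}$ with $\zeta\ne0$. Then $W$ would almost surely maximize $\zeta^Th$. This would force $\zeta^T\Sigma\zeta=0$, and $\zeta^TDh(W)=0$ whenever the derivative exists. Either hypothesis excludes this, so $A$ is compact. Put $\bar I(x)=\max_{\zeta\in A}\zeta^Tx$. For each $\zeta\in A$ we have $\Psi_n(\zeta)=0$ almost surely, which gives \eqref{LB}.

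Fix $\eta>0$ and choose $b$ with $A\subset\{|\zeta|<b\}$. The compact set
\[
\mathcal K=\{|\zeta|=b\}\cup\{|\zeta|\le b:\zeta^Tx\ge\bar I(x)+\eta\}
\]
is disjoint from $A$. So for each $\zeta\in\mathcal K$ there is an integer $K$ such that, with positive probability, some $u$ satisfies
\[
|h(u)-h(W)|\le K\qquad\text{and}\qquad\zeta^T(h(u)-h(W))-\|u-W\|\ge2/K.
\]
On that event, $\psi_n(\zeta',W)\ge\sqrt n/K$ whenever $|\zeta'-\zeta|\le K^{-2}$. A finite subcover and the law of large numbers give $\inf_{\mathcal K}\Psi_n\to\infty$ almost surely. By \eqref{Local} and $\Psi_n\ge0$, eventually $\Psi_n^\ast(x)\le\bar I(x)+\eta$. This proves \eqref{UB}.

\smallskip
\emph{Part (b), upper bound.} At points of differentiability put
\[
\psi(\zeta,w)=\sup_\Delta\{\zeta^TDh(w)\Delta-\|\Delta\|^\rho\}=(\rho-1)\|\zeta^TDh(w)/\rho\|_\ast^{\rho'}.
\]
Let $\Psi(\zeta)=\E\psi(\zeta,W)\in[0,\infty]$ and $\bar I(x)=\sup_{\zeta\in\mathcal C}\{\zeta^Tx-\Psi(\zeta)\}$. Since $\mathcal C$ is a cone, $\bar I(H)=\bar R_{\mathcal C}(\rho)$. If $\zeta\notin\mathcal C_0$, then $\psi_n(\zeta,\cdot)\equiv\infty$.

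Let $E_K$ be the set of points of differentiability $w$ such that $|h(u)-h(w)|\le K\|u-w\|$ whenever $\|u-w\|\le1/K$. These sets increase to a set of probability one. Define $\psi_n^K\le\psi_n$ to be zero off $E_K$, and on $E_K$ by restricting \eqref{psi} to $\|\Delta\|\le\sqrt n/K$.

In the restricted problem the objective is at most $K|\zeta|\|\Delta\|-\|\Delta\|^\rho$. So only a bounded set of $\Delta$, independent of $n$ and $w$, is relevant. By differentiability, $\psi_n^K(\zeta,\cdot)\to\psi(\zeta,\cdot)\ind_{E_K}$ pointwise and boundedly. Hence
\[
\Psi_n(\zeta)\ge\frac1n\sum_i\psi_n^K(\zeta,W_i)\longrightarrow\Psi^K(\zeta):=\E[\psi(\zeta,W)\ind(W\in E_K)]
\]
in probability. The averages are finite and convex in $\zeta$. For such functions, pointwise convergence in probability implies uniform convergence in probability on compact sets \cite{Pollard}.

The functions $\Psi^K$ are continuous, homogeneous of degree $\rho'>1$, and increase to $\Psi$. By B3) and compactness, some $\Psi^{K_0}$ is positive on the unit sphere. Choose $b$ such that $\Psi^{K_0}(\zeta)>b|x|$ for $|\zeta|=b$. By \eqref{Local}, for each $K\ge K_0$,
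\[
\Psi_n^\ast(x)\le\max_{\zeta\in\mathcal C,\ |\zeta|\le b}\{\zeta^Tx-\Psi^K(\zeta)\}+o_{\Pr}(1).
\]
The maxima of a decreasing sequence of continuous functions on a compact set converge to the maximum of the limit. Letting $K\to\infty$ therefore gives \eqref{UB}. Finally, $\bar I$ is finite because $\Psi\ge\Psi^{K_0}$.

\smallskip
\emph{Part (b), lower bound.} Assume B4) and fix $\zeta\in\mathcal C_0$. There is a constant $C_\zeta$ such that, for all $w$ and $\Delta$,
\begin{equation}\label{Envelope}
\zeta^T(h(w+\Delta)-h(w))\le|\zeta|G(w)\|\Delta\|+C_\zeta\|\Delta\|^\rho.
\end{equation}
For $\|\Delta\|\le1+\|w\|$ this follows from the definition of $G$. For larger $\Delta$, use $\zeta^T(h(w+\Delta)-h(0))\le C_\zeta\|\Delta\|^\rho$ and $|h(0)-h(w)|\le G(w)\|w\|$.

Once $C_\zeta n^{(1-\rho)/2}\le\frac12$, inequality \eqref{Envelope} bounds the objective in \eqref{psi} by $|\zeta|G(w)\|\Delta\|-\frac12\|\Delta\|^\rho$. It follows, as before, that $\psi_n(\zeta,W)\to\psi(\zeta,W)$ almost surely. The sequence is dominated by a multiple of $G(W)^{\rho'}$. Thus $\Psi_n(\zeta)\to\Psi(\zeta)$ in $L^1$, and $\Psi_n^\ast(x)\ge\zeta^Tx-\Psi(\zeta)-o_{\Pr}(1)$. Under B4) the convex function $\Psi$ is finite, hence continuous. The suprema over $\mathcal C_0$ and $\mathcal C$ therefore agree, and \eqref{LB} follows.
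\end{proof}

\subsection{The counterexamples}
We write $\bar h_n=\E_{\Pr_n}[h(W)]$.

\begin{proof}[Proof of Proposition \ref{Prop-Sharp}]
For $k=\infty$, take $W=\pm1$ with equal probabilities, $h(w)=w$ and $c(u,w)=|u-w|^2$. Then $I_n(x)=x^2$. The variable $R_n=\bar h_n^2$ has an atom of order $n^{-1/2}$, while $I_n(H/\sqrt n)$ has no atoms.

For $k<\infty$, put $b=n^{1/k}$ and $W=(X,Y)$, where $Y$ is Bernoulli with mean $1/n$. Let $X$ be standard normal given $Y=0$, and let $X=0$ given $Y=1$. Take
\[
h(x,y)=(1-y)x+y(b-x^4)-b/n.
\]
Let the cost be $|x-x'|^2$ if $y=y'$ and $\infty$ otherwise, as in the regression example of \cite{BKM}. Then $h(W)=X+b(Y-1/n)$ is centered. Its variance is at least $\frac12$, and its $L^k$ norm is bounded uniformly in $n$.

Let $N=\sum_iY_i$. If $N=0$, then $I_n(x)=x^2$. Suppose that $N\ge1$. For $x>0$ we have $I_n(x)\ge x^2$, since moving an observation raises $h$ by at most the distance moved. For $x\le0$ we have $I_n(x)=0$: moving mass $|x|u^{-4}$ from $(0,1)$ to $(u,1)$ shifts the mean by $x$ at cost $|x|u^{-2}$, and $u$ can be arbitrarily large.

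Given $N$, the sum $n\bar h_n$ is normal with mean $b(N-1)$ and variance $n-N$. With $Z$ standard normal, it follows that
\begin{align*}
\Pr(R_n=0)-\Pr\big(I_n(H/\sqrt n)=0\big)&=\E\Big[\ind(N\ge1)\Big(\Pr(\bar h_n\ge0\mid N)-\tfrac12\Big)\Big]\\
&\ge\Pr(N\ge2)\,\Pr\big(0\le Z\le b/\sqrt n\big).
\end{align*}
The first factor is bounded away from zero for $n\ge2$. The second is of order $n^{1/k-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-NoLimit}]
Let $\Pr(W=j)=p_j:=2^{-6^j}$ for $j\ge1$, and put the remaining mass at $0$. Let $\phi$ be smooth and supported in $\{\frac12\le|t|\le2\}$, with $|\phi|\le1$ and $\phi(\pm1)=\pm1$. Define
\[
h(w)=w-\E W+\sum_{j\ge1}\phi\big((w-j)/p_j\big).
\]
The summands have disjoint supports. We have $h(W)=W-\E W$ and $h'(W)=1$, so B1)--B3) hold. Theorem \ref{Thm-Limits}(b) gives $nR_n\lesssim_DH^2$.

First let $n=p_j^{-3}$ and $j\to\infty$. With probability tending to one, $\Pr_n(\{j\})\ge p_j/2\ge|\bar h_n|$. The constraint can then be met by moving mass at most $|\bar h_n|$ from $j$ to one of the points $j\pm p_j$. Hence $nR_n\le np_j^2|\bar h_n|=n^{1/3}|\bar h_n|$, which tends to zero in probability.

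Next let $n=p_j^{-5}$. Since $p_{j+1}=p_j^6$, all observations lie in $\{0,\dots,j\}$ with probability tending to one. At such a point $w$, the sum defining $h$ vanishes within distance $p_j/2$. Thus $|h(w+\Delta)-h(w)-\Delta|\le4\Delta^2/p_j^2$ for all $\Delta$. Integrating this over any feasible coupling gives $|\bar h_n|\le\sqrt{R_n}+4R_n/p_j^2$, that is,
\[
\sqrt n\,|\bar h_n|\le\sqrt{nR_n}+4\sqrt{p_j}\;nR_n.
\]
The last term tends to zero in probability, because $nR_n\lesssim_DH^2$. Therefore $nR_n\Rightarrow H^2$ along this subsequence. The two subsequential limits differ.
\end{proof}

\end{document}
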